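# Space-time vortices of any charge create exact soliton trains in multimode fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with topological charges $\ell\le3$ have indicated that a space-time optical vortex breaks into $|\ell|+1$ multimode solitons with energies in the ratio $1:2:\dots:|\ell|+1$. This work gives an analytical theory for every $\ell$ in the Manakov approximation. We construct a closed-form vortex that generates exactly $|\ell|+1$ solitons over an explicit range of energy and walk-off, and we derive its energy ladder. Without walk-off, $|\ell|+1$ is the smallest number of solitons into which a vortex core of order $|\ell|$ can be fully converted. This minimum is reached with arbitrary soliton energies and velocities. For any input, the soliton energies obey a sharp majorization law. With the true graded-index nonlinearity, we also obtain radiation-free trains of any length from a discretely chirped pulse.

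## I. INTRODUCTION

Multimode solitons are pulses in which the Kerr effect balances both chromatic and modal dispersion [1,2]. They are usually launched with the same temporal shape in every mode. Space-time-coupled pulses remove this restriction, which raises the question of which soliton trains a single structured pulse can produce.

Dechanxhe, Jolly and Kockaert [3] studied this question numerically in a graded-index (GRIN) fiber. At suitable energies, a spatially chirped pulse gave two solitons. Space-time optical vortices (STOVs) of charge $\ell=1,2,3$ gave $\ell+1$ solitons with energies $E_j=jE_1$, plus dispersive waves. The same authors later found multihumped stationary solitons and described their fission [4]. To our knowledge, neither the count nor the energy rule has been derived. For the integrable Manakov model [5], the multisoliton solutions and their asymptotics are known [6,7], as are stationary complexes built from reflectionless wells [8,9]. We use these as tools.

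Here, we first treat spatial chirp with the true GRIN nonlinearity (Result 1). The main results concern STOVs in the Manakov approximation. Result 2 bounds the soliton energies of every input and characterizes the radiation-free trains. Result 3 establishes what the charge does and does not determine. Result 4 gives a single-humped vortex that realizes the count and the ladder for all $\ell$.

We measure time in units of $T_0$ and distance in units of $T_0^2/|\beta_2|$. The modes of the parabolic fiber are products $h_k(x)h_m(y)$ of normalized Hermite functions, with group number $\hat n=k+m$. The envelope obeys

$$i\psi_z+i\delta\,\hat n\,\psi_t+\tfrac12\psi_{tt}+F(\psi)=0,\tag{1}$$

where $\delta=\Delta\beta_1T_0/|\beta_2|$ is the walk-off between neighboring groups. Propagation constants and group delays are taken to be equally spaced. Loss, Raman scattering, self-steepening and higher-order dispersion are neglected. Averaging the Kerr term over self-imaging gives

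$$F(\psi)=\int_0^{2\pi}e^{i\vartheta\hat n}\Big(\big|e^{-i\vartheta\hat n}\psi\big|^2e^{-i\vartheta\hat n}\psi\Big)\,d\vartheta .\tag{2}$$

The Manakov approximation replaces Eq. (2) by $\psi\iint|\psi|^2dx\,dy$. For $LP_{01}$ and $LP_{11}$, it changes the self-, cross- and self-phase coefficients from $(1,1,3/4)$ to $(1,1,1)$. It is cruder for higher modes. With $\delta=0$, it is also the standard model of strongly coupled modes [10].

## II. SPATIAL CHIRP

In this section we keep Eq. (2). Since $F$ commutes with $e^{i\vartheta\hat n}$, any solution $R$ can be shifted in frequency:

$$R^{[v]}(z,t)=e^{ivt-iv^2z/2-i\delta vz\hat n}R(z,t-vz).$$

A larger $v$ means a slower pulse. For transverse profiles we use the norm $\|f\|_{\mathcal H}=\|(1+\hat n)f\|_{L^2}$. In two dimensions it controls $\sup|f|$ and satisfies $\|fg\|_{\mathcal H}\le C\|f\|_{\mathcal H}\|g\|_{\mathcal H}$.

**Result 1.** *Let $R_1,\dots,R_N$ be solitons of Eqs. (1)–(2) with $\|R_j\|_{\mathcal H}+\|\partial_tR_j\|_{\mathcal H}\le Ce^{-c|t|}$ for all $z$. For every sufficiently large $V$, there is a solution*

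$$\psi=\sum_{j=1}^NR_j^{[jV]}+O\big(V^{-1}e^{-cVz/2}\big),\qquad z\ge0,\tag{3}$$

*where the error is bounded both uniformly and in energy norm.*

The proof adapts the high-speed contraction argument of Le Coz, Li and Tsai [11]; see [12] for coupled equations. Let $\|f\|_*$ be the sum of the $L^1$ and $L^2$ norms of $\|\hat f(\omega)\|_{\mathcal H}$, where $\hat f$ is the temporal Fourier transform. This norm controls both norms in the statement. It is invariant under frequency shifts and under the linear propagator $U(z)$. By Young's inequality, the trilinear form defining $F$ is bounded in it.

Write $\psi=R+r$ with $R=\sum_jR_j^{[jV]}$. It suffices to solve

$$r(z)=-i\int_z^\infty U(z-z')\Big[F(R+r)-\sum_jF\big(R_j^{[jV]}\big)\Big](z')\,dz' .$$

Each term of the bracket that does not contain $r$ involves two solitons at least $Vz'$ apart. Once its carrier is removed, its $H^1$ norm in time, and hence its norm $\|\cdot\|_*$, is at most $C_1e^{-cVz'/2}$ with $C_1$ independent of $V$. On the ball $\sup_ze^{cVz/2}\|r\|_*\le1$, the right-hand side therefore has norm and Lipschitz constant $O(1/V)$. Its fixed point gives Eq. (3). ∎

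For $\delta=0$, explicit solitons are available. Equation (2) maps the fundamental mode to itself. It also commutes with transverse displacements [13], because $e^{-i\vartheta\hat n}$ turns a displacement into a displacement and a tilt, both of which commute with the local Kerr term. Thus

$$R_j=\eta_j\operatorname{sech}(\eta_jt)\,e^{i\eta_j^2z/2}\,h_0(x-j\kappa)h_0(y)$$

is an exact soliton of energy $2\eta_j$. For $\kappa\ne0$ it is multimode, with a Poisson modal distribution of mean $j^2\kappa^2/2$. The corresponding input is

$$\psi(0)=\sum_{j=1}^N\eta_j\operatorname{sech}(\eta_jt)\,e^{ijVt}\,h_0(x-j\kappa)h_0(y)+O(1/V).\tag{4}$$

This is a discrete spatial chirp: all frequencies arrive together, each at its own offset. It converts entirely into $N$ solitons with freely chosen energies and different modal contents.

Walk-off can be included in the $LP_{01}$–$LP_{11}$ truncation, to which the proof applies unchanged. The coupling is then incoherent, so a frequency shift of $LP_{11}$ removes $\delta$. Two cubic equations with positive coefficients have localized positive solitons for every pair of modal energies [14]. Both modal energies of every soliton in the train can therefore be prescribed, for any $\delta$.

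The pulse (4) also carries vortices. For $|t|\le2\pi/V$ and bounded $x$,

$$\frac{\psi(0,t,x,0)}{h_0(x)h_0(0)}=\sum_{j=1}^N\eta_je^{-j^2\kappa^2/2}w^j+O(1/V),\qquad w=e^{\kappa x+iVt}.$$

The polynomial has $N-1$ nonzero roots. Take a wide rectangle spanning one beat period, with no root on its boundary. By the argument principle, it encloses the charge $\ell=-(N-1)\operatorname{sgn}\kappa$ for large $V$. Hence $N=|\ell|+1$, with $\ell$ counted per period. Reversing the chirp only mirrors the train.

## III. SPACE-TIME OPTICAL VORTICES

We now turn to isolated vortices, with no large frequency spacing, in the Manakov approximation. The core $t+ix$ has charge $+1$. Reflection in $x$ reverses the charge, so we take $\ell\ge1$. We omit $h_0(y)$ and keep finitely many modes $h_k(x)$, with amplitude vector $A$. With $D=\delta\hat n$, the vector $q=e^{iDt-iD^2z/2}A$ satisfies

$$iq_z+\tfrac12q_{tt}+|q|^2q=0.\tag{5}$$

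Walk-off thus enters only through the initial condition $q=e^{iDt}A$.

We recall two standard facts [5,6,15]. First, the solitons generated by an input $q\in L^1\cap L^2$ are read from the scattering problem

$$\xi_t=-i\lambda\xi+q^\dagger\chi,\qquad \chi_t=i\lambda\chi-q\xi.\tag{6}$$

The solution that behaves as $(e^{-i\lambda t},0)$ at $-\infty$ defines $a(\lambda)=\lim_{t\to+\infty}\xi e^{i\lambda t}$. This function is analytic in the upper half-plane, continuous up to the real axis, and tends to 1 at infinity. Each zero $\lambda_j=(v_j+i\eta_j)/2$ with $\eta_j>0$ is a soliton of energy $E_j=2\eta_j$ and velocity parameter $v_j$. We call the input *radiation-free* if $\sum E_j$ equals its energy $E$.

Second, the $N$-soliton solutions, written in the matrix form of [16], are

$$q=W^\dagger S^{-1}u,\qquad u=e^{Kt+iK^2z/2}u_0,\qquad KS+SK^\dagger=uu^\dagger+WW^\dagger.\tag{7}$$

Here $K$ is an $N\times N$ matrix with distinct eigenvalues $\eta_j+iv_j$, $\eta_j>0$, and no left eigenvector of $K$ annihilates $u_0$ or $W$. These solutions are radiation-free, with $|a|=1$ on the real axis. If the $v_j$ are distinct, they separate into $N$ sech pulses as $z\to\infty$. Differentiating Eq. (7) gives

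$$S_t=uu^\dagger,\qquad (W^\dagger S^{-1}W)_t=-qq^\dagger,\qquad (S^{-1}u)_t=-K^\dagger S^{-1}u+S^{-1}Wq.\tag{8}$$

We first ask how the space-time coupling limits the soliton energies. Let $Q=\int qq^\dagger dt$ have eigenvalues $\Lambda_1\ge\Lambda_2\ge\dots$, padded with zeros. They are the Schmidt energies of $q$.

**Result 2.** *For every input and every walk-off, the soliton energies, listed in decreasing order, satisfy*

$$E_1+\dots+E_n\le\Lambda_1+\dots+\Lambda_n\quad\text{for all }n.\tag{9}$$

*Conversely, fix $Q\ge0$, positive energies obeying Eq. (9) with $\sum_{j=1}^NE_j=\operatorname{tr}Q$, and distinct $v_j$. Then some input with this $Q$ generates exactly this train, without radiation.*

Let $e^{i\lambda t}(\Xi,X)$ be the matrix solution of Eq. (6) with $(\Xi,X)\to(0,I)$ at $+\infty$, and set $T(\lambda)=X(-\infty)$. The matrix $T$ is analytic in the upper half-plane and tends to $I$ at infinity. Evaluating the Wronskian at both ends gives $\det T=a$. Moreover,

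$$(\Xi^\dagger\Xi+X^\dagger X)_t=4\operatorname{Im}\lambda\;\Xi^\dagger\Xi\ge0,$$

so $\|X\|\le1$ and $\|T\|\le1$. At $\lambda=i\sigma$,

$$X(t)=I-\int_t^\infty\!dt'\int_{t'}^\infty\!ds\;e^{-2\sigma(s-t')}q(t')q(s)^\dagger X(s).$$

Young's inequality gives $\|X-I\|\le E/2\sigma$. Since $2\sigma e^{-2\sigma s}$ is an approximate identity on $s>0$,

$$T(i\sigma)=I-Q/2\sigma+o(1/\sigma).$$

We now remove the solitons one at a time, using Potapov's factorization [17]. Choose a unit vector $e_1$ with $T(\lambda_1)e_1=0$ and define

$$T_1=T\Big(I-e_1e_1^\dagger+\frac{\lambda-\lambda_1^*}{\lambda-\lambda_1}\,e_1e_1^\dagger\Big).$$

This matrix is analytic, and its determinant has lost the zero $\lambda_1$. The added factor is unitary for real $\lambda$, so $\|T_1\|\le1$ by the maximum principle. In the expansion of $T_1(i\sigma)$, the matrix $Q$ is replaced by $Q-E_1e_1e_1^\dagger$. After $n$ steps, contractivity requires

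$$Q-\sum_{j=1}^nE_je_je_j^\dagger\ge0.\tag{10}$$

Take the trace over the span of $e_1,\dots,e_n$. The trace of $Q$ over a space of dimension at most $n$ cannot exceed $\Lambda_1+\dots+\Lambda_n$, which proves Eq. (9).

For the converse, Horn's theorem [18] provides a Hermitian matrix with any diagonal majorized by its spectrum. We thus obtain an $N\times N$ matrix $\Gamma$ with diagonal $E_j$ and the same nonzero eigenvalues as $Q$. Factor it as $\Gamma=WW^\dagger$ with $W^\dagger W=Q$. Let $K$ be lower triangular, with $K_{jj}=E_j/2+iv_j$ and $K_{ij}=\Gamma_{ij}$ for $i>j$, and choose $u_0$ generic. Then $K+K^\dagger=WW^\dagger$, so Eq. (7) applies, and $S^{-1}$ goes from $I$ at $t=-\infty$ to $0$ at $t=+\infty$. Equation (8) gives $\int qq^\dagger dt=Q$. ∎

Result 2 applies to the usual Gaussian STOV. With a matched waist, its modal decomposition is [19]

$$(t/\tau+ix)^\ell e^{-t^2/2\tau^2-x^2/2}\propto\sum_{k=0}^\ell i^k\binom{\ell}{k}^{1/2}h_{\ell-k}(t/\tau)\,h_k(x).$$

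For $\delta=0$, the Schmidt energies are $2^{-\ell}\binom{\ell}{k}E$. A ladder $1:2:\dots:\ell+1$ can then hold at most the fractions $3/4$, $9/10$ and $15/16$ of the input for $\ell=1,2,3$, whatever the energy and duration.

For $\ell=1$ with walk-off, the off-diagonal element of $Q$ has modulus $(E/2)|\delta\tau|e^{-\delta^2\tau^2/4}/\sqrt2$. A $1:2$ train therefore obeys

$$\frac{E_{\rm train}}{E}\le\frac34\Big(1+\frac{|\delta\tau|}{\sqrt2}\,e^{-\delta^2\tau^2/4}\Big).\tag{11}$$

Complete conversion is excluded unless $0.50<|\delta\tau|<2.62$. With $\Delta\beta_1=0.1194$ fs/mm and $|\beta_2|=28.08$ fs²/mm [4], this range corresponds to FWHM durations of about 0.2 to 1.0 ps. It contains the 250 fs used in [3].

We next determine the role of the topological charge.

**Result 3.**

*(a) For $\delta=0$, a smooth radiation-free input with the core*

$$\psi=C(\alpha t+ix)^\ell+O\big((|t|+|x|)^{\ell+1}\big),\qquad C\ne0,\ \alpha>0,\tag{12}$$

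*generates at least $\ell+1$ solitons.*

*(b) This minimum is attained for any $\ell+1$ prescribed energies and distinct velocities, using only the modes $h_0,\dots,h_\ell$.*

*(c) If the core may split into $\ell$ unit vortices of equal sign, any $N\ge2$ energies and distinct velocities can be obtained without radiation, for every $\ell$ and $\delta$.*

For (a), the profile $\partial_t^j\psi(0,x)$ vanishes to order exactly $\ell-j$ at $x=0$, for $j=0,\dots,\ell$. These profiles are linearly independent and lie in the range of $Q$, so $\operatorname{rank}Q\ge\ell+1$. For a radiation-free train of $N$ solitons, the nonnegative matrix in Eq. (10) with $n=N$ has zero trace and vanishes. Hence $N\ge\operatorname{rank}Q$.

For (b), orthonormalize $x^\ell h_0,x^{\ell-1}h_0,\dots,h_0$ in this order. This gives profiles $g_m=\gamma_mx^m+O(x^{m+1})$ with $\gamma_m>0$. Label the desired solitons $j=0,\dots,\ell$. Set $p_0=\eta_0$ and, for $j\ge1$,

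$$r_j=(\ell-j+1)\frac{\gamma_{\ell-j+1}}{\gamma_{\ell-j}},\qquad p_j=\eta_j+\sqrt{\eta_j^2-\alpha^2r_j^2},\qquad b_j=\sqrt{p_{j-1}(2\eta_j-p_j)},$$

where $0<\alpha\le\min_j\eta_j/r_j$.

Let $K$ be bidiagonal, with $K_{jj}=\eta_j+iv_j$ and $K_{j,j-1}=b_j$, and let $u_0=(\sqrt{\eta_0},0,\dots,0)^T$. With $n_j=i^{\ell-j}g_{\ell-j}$, take the columns of $W^\dagger$ to be

$$\phi_0=\sqrt{p_0}\,n_0,\qquad \phi_j=\sqrt{2\eta_j-p_j}\;n_{j-1}+\sqrt{p_j}\;n_j .$$

The matrix $W$ is invertible and all $b_j$ are nonzero, so Eq. (7) generates the prescribed train. Computing the products $\phi_i^\dagger\phi_j$ gives $K+K^\dagger=u_0u_0^\dagger+WW^\dagger$, so $S=I$ at $z=t=0$.

At $z=0$, the $j$th component of $u$ is $\sqrt{\eta_0}\,b_1\cdots b_j\,t^j/j!+O(t^{j+1})$. Since $S_t=uu^\dagger$, row $j$ of $S-I$ is $O(t^{j+1})$, and $S^{-1}u$ has the same leading terms as $u$. The lowest-order part of $\psi=\sum_j\phi_j(x)(S^{-1}u)_j$ is therefore $\sum_jd_jt^j(ix)^{\ell-j}$, with

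$$d_j=\frac{\sqrt{\eta_0p_j}\;b_1\cdots b_j\,\gamma_{\ell-j}}{j!},\qquad \frac{d_j}{d_{j-1}}=\frac{\sqrt{p_j(2\eta_j-p_j)}\;\gamma_{\ell-j}}{j\,\gamma_{\ell-j+1}}=\alpha\,\frac{\ell-j+1}{j}.$$

Thus $d_j=d_0\binom{\ell}{j}\alpha^j$, which is Eq. (12).

For (c), Result 2 supplies the desired train with the two Schmidt energies $E-E_{\min}$ and $E_{\min}$. Since $q$ is analytic and $Q$ has rank two, $q$ and $q_t$ are independent at some time, which we take as $t=0$. Equation (5) is invariant under unitary rotations of the modes. We may therefore arrange

$$q(0)=i\mu h_\ell,\qquad q_t(0)=\mu'h_{\ell-1}+\mu''h_\ell,\qquad \mu,\mu'>0.$$

At each of the $\ell$ zeros $x_*$ of $h_\ell$, we have $h_\ell'=\sqrt{2\ell}\,h_{\ell-1}\ne0$. The walk-off term $Dq(0)\propto h_\ell$ vanishes there. The physical input $e^{-iDt}q$ thus has the linear part

$$h_{\ell-1}(x_*)\big[\mu't+i\mu\sqrt{2\ell}\,(x-x_*)\big],$$

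which is a vortex of charge $+1$. ∎

The number $\ell+1$ is therefore the minimal Schmidt rank of an unsplit core, while the charge leaves the energies free. The ladder of [3] can instead be obtained from a particular pulse shape.

Let $N=\ell+1$, let $x_0<\dots<x_\ell$ be the zeros of $h_N$, and put $\theta=\arctan(\sinh t)$. Define

$$\Psi_\ell(t,x)=\frac{h_N(x)}{\sqrt2}\operatorname{sech}t\,\sum_{k=0}^{\ell}\frac{\sqrt{c_k}\;e^{i(\ell-2k)\theta}}{x-x_k},\qquad c_k=\frac{(3/2)_k(3/2)_{\ell-k}}{k!\,(\ell-k)!},\tag{13}$$

where $(\cdot)_k$ is the rising factorial. For example, up to a phase,

$$\Psi_1=\sqrt3\operatorname{sech}t\,\big(\tanh t+i\sqrt2\,x\operatorname{sech}t\big)h_0(x).$$

**Result 4.**

*(a) The pulse $\Psi_\ell$ uses the modes $h_0,\dots,h_\ell$ and has the single-humped power $\tfrac12N(N+1)\operatorname{sech}^2t$. It has exactly $\ell$ vortices on the line $t=0$, each of charge $+1$.*

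*(b) The input $s\Psi_\ell$ generates exactly $\ell+1$ solitons whenever*

$$|s-1|+0.584\,\ell\,|\delta|<\frac{1}{\sqrt{2(\ell+1)(\ell+2)}}.\tag{14}$$

*(c) For $s=1$, the radiated energy is $O(\delta^2)$, and the soliton energies in increasing order are*

$$E_j=2j+O(\delta^2),\qquad j=1,\dots,\ell+1.\tag{15}$$

*After a generic, arbitrarily small real rotation of the soliton profiles, every sufficiently weak nonzero walk-off gives all solitons distinct velocities.*

*(d) For small $\delta$ and any small distinct $v_j$, a nearby vortex of the same charge generates $E_j=2j$ exactly, with these velocities and no radiation.*

To prove (a), note that the functions $h_N(x)/[\sqrt2(x-x_k)]$ are orthonormal and span $h_0,\dots,h_\ell$, by the Christoffel–Darboux formula. The Gegenbauer generating function gives $\sum_kc_ke^{i(\ell-2k)\theta}=P_N'(\cos\theta)$, where $P_N$ is the Legendre polynomial. Hence

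$$\int\Psi_\ell(t,x)^*\,\Psi_\ell(t',x)\,dx=\operatorname{sech}t\,\operatorname{sech}t'\,P_N'\big(\cos(\theta-\theta')\big).\tag{16}$$

Setting $t=t'$ gives the power.

At $t=0$, the sum $\sum_k\sqrt{c_k}/(x-x_k)$ has exactly one zero $x_*$ in each interval $(x_j,x_{j+1})$. These are all the zeros of $\Psi_\ell(0,x)$, which is a Gaussian times a polynomial of degree $\ell$. Near $x_*$, the linear part of $\Psi_\ell$ is proportional to $Bt+iB'(x-x_*)$, with

$$B=\sum_k\frac{(2j+1-2k)\sqrt{c_k}}{x_*-x_k},\qquad B'=\sum_k\frac{\sqrt{c_k}}{(x_*-x_k)^2}.$$

In $B$, the vanishing of the sum allowed us to replace $\ell$ by $2j+1$. Every term of $B$ and $B'$ is positive, so the charge is $+1$.

For the remaining parts, introduce

$$q_m(t)=m\sqrt{\frac{2(N-m)!}{(N+m)!}}\;P_N^m(\tanh t),\qquad m=1,\dots,N.$$

These are the bound states of the reflectionless well $-N(N+1)\operatorname{sech}^2t$, normalized to energies $2m$. They form a known stationary complex [8,9]. By the Kay–Moses formula [20], this complex is Eq. (7) with $K=\operatorname{diag}(1,\dots,N)$, $W=\sqrt{2K}$ and real $u_0$.

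Differentiate the Legendre addition theorem twice with respect to the azimuth, at zero azimuth. The outcome is that $\sum_mq_m(t)q_m(t')$ equals the right-hand side of Eq. (16). Two vector functions with the same inner products differ by an isometry, so

$$\Psi_\ell=\sum_{m=1}^Nq_m(t)f_m(x)$$

with orthonormal profiles $f_m$. At $\delta=0$, $\Psi_\ell$ is therefore radiation-free, with $E_j=2j$.

For (b), we extend the $\pi/2$ threshold of Klaus and Shaw [21] from the zero input to a multisoliton reference $q^0$. Suppose that $d=\int|q-q^0|\,dt<\pi/2$. For real $\lambda$, Eq. (6) is a unitary evolution. In the interaction picture of $q^0$, the solution defining $a$ moves on the unit sphere with speed at most $|q-q^0|$. Its final angle to the reference solution is thus at most $d$.

The reference solution ends as $(a^0e^{-i\lambda t},0)$ with $|a^0|=1$. It follows that

$$\operatorname{Re}(a/a^0)\ge\cos d>0$$

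on the real axis. By the argument principle, $a$ and $a^0$ have equally many zeros.

We may subtract $\ell\delta/2$ from $D$, since this only translates the zeros horizontally. Then $\|D\|=\ell|\delta|/2$. Using $\int\operatorname{sech}t\,dt=\pi$ and $\int|t|\operatorname{sech}t\,dt<3.664$, the input $q=se^{iDt}q^0$ satisfies

$$d\le\sqrt{N(N+1)/2}\;\big(\pi|s-1|+1.832\,\ell|\delta|\big).$$

Equation (14) makes this smaller than $\pi/2$.

For (c), Eq. (13) gives $\Psi_\ell(t,-x)^*=(-1)^\ell\Psi_\ell(t,x)$. Each $f_m$ inherits this symmetry, so $D$ is real and symmetric in the basis $f_m$. In that basis, complex conjugation of the input reverses $\delta$ and sends $\lambda_j$ to $-\lambda_j^*$. The zeros are simple and have distinct imaginary parts, so each $E_j$ is a smooth even function of $\delta$. This proves Eq. (15). The radiation estimate follows because the input energy is $\sum_j2j$.

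To find the velocities, fix $j$ and put

$$Z_\pm(t)=\int_t^{\pm\infty}q\,q_j\,ds,\qquad Y_j=Z_++Z_-,$$

where $q=(q_1,\dots,q_N)^T$. Equation (8) gives

$$\partial_tq_j=jq_j+q\cdot Z_-=-jq_j+q\cdot Z_+.$$

Hence $e^{-jt/2}(q_j,Z_-)$ is the bound state of Eq. (6) at $\lambda=ij/2$, and $e^{jt/2}(q_j,Z_+)$ solves the adjoint equation. Their product $q_j^2+Z_+\cdot Z_-$ is constant, and so equals zero.

For the perturbation $itDq$, the solvability condition on the first-order shift $\Delta\lambda_j$ is

$$\Delta\lambda_j\int(q_j^2-Z_+\cdot Z_-)\,dt=-\int t\,q_j\,q^TDY_j\,dt .$$

The integral on the left equals $4j$. Using $\partial_tY_j=-2q\,q_j$ and integrating by parts, we find

$$v_j=\frac1{8j}\int\big(4j^2D_{jj}-Y_j^TDY_j\big)\,dt+O(\delta^2).\tag{17}$$

To first order, $v_i-v_j=\operatorname{tr}(LD)$ for a real symmetric matrix $L$. This matrix is traceless, because $D=I$ shifts all velocities equally. It is nonzero, because taking $D$ to be the projector on $f_i$ in Eq. (17) gives $v_i>0>v_j$.

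A rotation $O\in SO(N)$ of the $f_m$ changes the difference to $\operatorname{tr}(LO^TDO)$. This analytic function of $O$ is positive when the eigenvectors of $L$ and $O^TDO$ are aligned in the same order. It therefore vanishes only on a set of measure zero, and this holds for every pair $i\ne j$. For generic $O$, each rotated $f_m$ also contains all $\ell+1$ modes. The nondegenerate vortices of (a) survive when $O$ is near the identity.

For (d), replace $K$ by $\operatorname{diag}(j+iv_j)$, keep $W$ and $u_0$, and launch $e^{-iDt}q$. Equation (7) gives the exact train. The input tends to $\Psi_\ell$, locally with its derivatives, as $\delta$ and the $v_j$ tend to zero. Its vortices therefore persist. ∎

For $\ell=1$ no rotation is needed. Here $q_1=\sqrt3\operatorname{sech}t\tanh t$, $q_2=\sqrt3\operatorname{sech}^2t$ and $D=\operatorname{diag}(0,\delta)$. To first order, Eq. (17) gives

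$$v_1=-\tfrac{8}{15}\,\delta,\qquad v_2=\tfrac{19}{15}\,\delta .$$

For $\delta>0$ the weaker soliton leads and the slower one carries twice its energy, as observed in [3]. In that fiber, Eq. (14) guarantees exactly two solitons at $s=1$ for $T_0$ up to about 115 fs. For higher charges, part (d) realizes the ordering of [3], or any other ordering.

These results have three main limitations. Results 2–4 are exact only in the Manakov approximation. Result 1 keeps the GRIN coefficients but needs a large frequency spacing. Finally, the count $\ell+1$ is proved for the vortices constructed here, whereas for the Gaussian STOV we prove only energy bounds.

## IV. CONCLUSION

We have derived soliton trains from space-time excitation analytically, for any number of solitons. With the GRIN nonlinearity, a discrete spatial chirp converts entirely into multimode solitons of prescribed energies.

In the Manakov approximation, the vortex (13) generates exactly $|\ell|+1$ solitons throughout the window (14), for every charge. Its energy ladder is the spectrum of the $\operatorname{sech}^2$ well, and walk-off changes it only at second order.

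The ladder is one choice among many. Without walk-off, an unsplit core needs at least $|\ell|+1$ solitons for complete conversion, but their energies and velocities can be chosen freely. Once the Schmidt energies of the input are fixed, majorization is the only restriction on a radiation-free train.
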